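\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

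\title{Optimal energy decay for Maxwell's equations in weakly dissipative Lorentz materials: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cassier, Joly and Rosas Mart\'inez determined the optimal decay rates of the energy for Maxwell's equations in a generalized Lorentz medium with at least one damped oscillator. We give a short, self-contained proof of their result, including the critical case and the optimality of the exponents. A weighted norm in a Schur basis reduces the upper bounds to one inequality on eigenvalues, which we deduce from the energy balance of an eigenvector. Three explicit approximate eigenvectors give the lower bounds. The proof needs no resolvent, spectral projector or branch of the dispersion relation. It uses the irreducibility assumptions only on the real axis, where they are necessary.
\end{abstract}

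\section{Introduction}

\subsection{Motivation}

In a generalized Lorentz medium filling $\R^3$, the electromagnetic field $(\bE,\bH)$ is coupled to $N_e$ electric oscillators $\bP_j$ and $N_m$ magnetic oscillators $\bM_\ell$:
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\varepsilon_0\,\partial_t\Big(\bE+\sum_j\Omega_{e,j}^2\,\bP_j\Big)=\nabla\times\bH,
&\quad&\partial_t^2\bP_j+\alpha_{e,j}\,\partial_t\bP_j+\omega_{e,j}^2\,\bP_j=\bE,\\
&\mu_0\,\partial_t\Big(\bH+\sum_\ell\Omega_{m,\ell}^2\,\bM_\ell\Big)=-\nabla\times\bE,
&&\partial_t^2\bM_\ell+\alpha_{m,\ell}\,\partial_t\bM_\ell+\omega_{m,\ell}^2\,\bM_\ell=\bH.
\end{aligned}
\right.
\end{equation}
The constants $\alpha_{e,j},\alpha_{m,\ell}$ are non-negative and all the other constants are positive. We call an oscillator \emph{damped} when its coefficient $\alpha$ is positive. The question is how fast the energy decays under the \emph{weak dissipation} assumption
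\begin{equation}\label{WD}
\text{at least one oscillator is damped.}
\end{equation}
The permittivity and the permeability of the medium are
\begin{equation}\label{epsmu}
\varepsilon(\omega)=\varepsilon_0\Big(1-\sum_j\frac{\Omega_{e,j}^2}{q_{e,j}(\omega)}\Big),\qquad
\mu(\omega)=\mu_0\Big(1-\sum_\ell\frac{\Omega_{m,\ell}^2}{q_{m,\ell}(\omega)}\Big),
\end{equation}
where $q_{e,j}(\omega)=\omega^2+\rmi\alpha_{e,j}\omega-\omega_{e,j}^2$ and $q_{m,\ell}(\omega)=\omega^2+\rmi\alpha_{m,\ell}\omega-\omega_{m,\ell}^2$. Such a polynomial has a real root only if its oscillator is undamped. We assume:
\begin{itemize}
\item $(\mathrm H_1^\R)$: no two of the $q_{e,j}$ share a real root, and no two of the $q_{m,\ell}$ share a real root.
\item $(\mathrm H_2^\R)$: no real pole of $\varepsilon$ is a zero of $\mu$, and no real pole of $\mu$ is a zero of $\varepsilon$.
\end{itemize}
Deleting the word ``real'' gives the stronger assumptions $(\mathrm H_1)$ and $(\mathrm H_2)$ of \cite{CJR2}.

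\medskip
When all oscillators are damped, polynomial decay was obtained by Nicaise and Pignotti \cite{NP} in bounded domains, and by Cassier, Joly and Rosas Mart\'inez \cite{CJR1} in $\R^3$. The latter authors treated the case \eqref{WD} in \cite{CJR2}, where they found the optimal exponents and discovered a critical configuration with slower decay. Their proof, also outlined in \cite{CJ}, is the only one we know. It constructs all branches of the dispersion relation for large and for small wave numbers, and expands those that approach the real axis. It then bounds five families of non-orthogonal spectral projectors by contour integration of an explicit resolvent. Intermediate wave numbers require a separate perturbation argument.

Our proof avoids these steps by using dissipativity twice. First, the exponential of a dissipative matrix is controlled by its eigenvalues, with constants that depend only on the dimension (Lemma~\ref{lem-matrix}). Second, the imaginary part of an eigenvalue is given by the energy that its eigenvector dissipates, so it can be estimated without locating the eigenvalue (Proposition~\ref{pro-gap}).

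The principle behind Lemma~\ref{lem-matrix} is classical. It goes back to the Kreiss matrix theorem \cite{Kreiss} and its refinement by Miller and Strang \cite{MS}. We prove the version we need directly, by combining a Schur basis with the positivity of the dissipation, a device that Davies and Simon \cite{DS} used for resolvents. The Fourier reduction and the final integrations over the wave vector follow \cite{CJR1,CJR2}. Pointwise bounds of the type \eqref{global} are also familiar for hyperbolic systems with regularity loss \cite{UDK}.

\medskip
After stating the results, we reduce \eqref{system} to a family of matrices in Section~\ref{sec-fourier}. Section~\ref{sec-modal} bounds their exponentials from above and from below, and Section~\ref{sec-proofs} deduces the theorems.

\subsection{The evolution problem}

Put $N=2+2N_e+2N_m$. The state $\bU=(\bE,\bH,\bP_j,\dot\bP_j,\bM_\ell,\dot\bM_\ell)$, where a dot stands for $\partial_t$, belongs to $\cH=L^2(\R^3;\C^3)^N$. Its energy is
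\[
\|\bU\|_\cH^2=\frac{\varepsilon_0}{2}\Big(\|\bE\|^2+\sum_j\Omega_{e,j}^2\big(\omega_{e,j}^2\|\bP_j\|^2+\|\dot\bP_j\|^2\big)\Big)
+\frac{\mu_0}{2}\Big(\|\bH\|^2+\sum_\ell\Omega_{m,\ell}^2\big(\omega_{m,\ell}^2\|\bM_\ell\|^2+\|\dot\bM_\ell\|^2\big)\Big),
\]
with $L^2$ norms on the right. Let $\cH_\perp$ be the subspace on which all $N$ vector fields are divergence free. We write $\bU(t)$ for the mild solution of \eqref{system} with $\bU(0)=\bU_0\in\cH_\perp$. Since the coefficients are constant, its spatial Fourier transform $\widehat\bU(\bk,t)$ solves, for almost every $\bk$, the ordinary differential system obtained by replacing $\nabla\times$ with $\rmi\,\bk\times$.

\subsection{Statement of the main results}

\subsubsection{The energy decay rate}

We denote by $H^m$ the Sobolev space of states of order $m>0$. For $p\ge0$, we denote by $\cL_p$ the space of states such that
\[
\|\bU\|_{\cL_p}:=\big\|(1+|\bk|^{-p})\,\widehat\bU\big\|_{L^\infty(\R^3)}<\infty .
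\]

\begin{Def}[\cite{CJR2}]\label{def-critical}
Under \eqref{WD}, the configuration is \emph{critical} in either of the following cases:
\begin{enumerate}
\item no magnetic oscillator is damped, and some undamped electric one has $\omega_{e,j}\notin\{\omega_{m,\ell}\}_\ell$;
\item no electric oscillator is damped, and some undamped magnetic one has $\omega_{m,\ell}\notin\{\omega_{e,j}\}_j$.
\end{enumerate}
We set $s=2$ in a critical configuration and $s=1$ otherwise.
\end{Def}

The next two theorems are the main results of \cite{CJR2}, here under the weaker assumptions $(\mathrm H_1^\R)$ and $(\mathrm H_2^\R)$.

\begin{Thm}\label{thm-decay}
Assume \eqref{WD}, $(\mathrm H_1^\R)$ and $(\mathrm H_2^\R)$. For every $\bU_0\in\cH_\perp$,
\begin{equation}\label{limit}
\lim_{t\to+\infty}\|\bU(t)\|_\cH^2=0.
\end{equation}
If in addition $\bU_0\in H^m\cap\cL_p$ for some real numbers $m>0$ and $p\ge0$, then
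\begin{equation}\label{decay}
\|\bU(t)\|_\cH^2\le C\,\bigg(\frac{\|\bU_0\|_{H^m}^2}{t^{m/s}}+\frac{\|\bU_0\|_{\cL_p}^2}{t^{p+3/2}}\bigg),\qquad\forall\,t>0,
\end{equation}
where $C$ depends only on $m$, $p$ and the coefficients of \eqref{system}.
\end{Thm}

\subsubsection{Optimality of the exponents}

To separate the two terms of \eqref{decay}, consider the classes
\begin{align*}
\cH^m_{\perp,\mathrm{HF}}&=\{\bU_0\in\cH_\perp\cap H^m \mid \widehat\bU_0\text{ vanishes near }\bk=0\},\\
\cH^p_{\perp,\mathrm{LF}}&=\{\bU_0\in\cH_\perp\cap\cL_p \mid \widehat\bU_0\text{ has bounded support}\}.
\end{align*}
Let $\gamma_m^{\mathrm{HF}}$ be the supremum of the $\gamma\geq0$ such that $\sup_{t\ge1}t^\gamma\|\bU(t)\|_\cH^2<\infty$ for every $\bU_0$ in the first class. Define $\gamma_p^{\mathrm{LF}}$ in the same way with the second class.

\begin{Thm}\label{thm-optimal}
Assume \eqref{WD}, $(\mathrm H_1^\R)$ and $(\mathrm H_2^\R)$. For all $m>0$ and $p\ge0$,
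\[
\gamma_m^{\mathrm{HF}}=m/s\qquad\text{and}\qquad\gamma_p^{\mathrm{LF}}=p+3/2 .
\]
\end{Thm}

\begin{Rem}
The exponents are the same for real-valued data. Indeed, the real and imaginary parts of a solution are solutions in the same class, and their energies add up.
\end{Rem}

\begin{Not}
We write $f\lesssim g$, or $g\gtrsim f$, if $f\le Cg$ with $C$ depending only on the coefficients of \eqref{system}. We write $f\asymp g$ if $f\lesssim g\lesssim f$.
\end{Not}

\section{Fourier reduction}\label{sec-fourier}

Multiply the electric unknowns by $\sqrt{\varepsilon_0}$, the magnetic unknowns by $\sqrt{\mu_0}$, and $\bx$ by $\sqrt{\varepsilon_0\mu_0}$. This replaces all norms by equivalent ones and reduces the problem to the case $\varepsilon_0=\mu_0=1$, which we assume from now on.

For $\bk\ne0$, put $k=|\bk|$ and choose, measurably in $\bk$, a right-handed orthonormal basis $(\ba,\bb,\bk/k)$ of $\R^3$. The equations preserve the orthogonality of all fields to $\bk$, so $\widehat\bU(\bk,t)$ is described by two vectors $u^1,u^2\in\C^N$. The vector $u^1$ collects the components of the electric unknowns along $\ba$ and of the magnetic unknowns along $\bb$. The vector $u^2$ is defined likewise, with $(\bb,-\ba)$ in place of $(\ba,\bb)$. Since $\bk\times\ba=k\,\bb$ and $\bk\times\bb=-k\,\ba$, both vectors solve $\partial_tu+\rmi A_ku=0$, where
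\begin{equation}\label{defA}
A_k\begin{pmatrix}E\\H\\P_j\\\dot P_j\\M_\ell\\\dot M_\ell\end{pmatrix}
=\begin{pmatrix}
kH-\rmi\sum_j\Omega_{e,j}^2\dot P_j\\
kE-\rmi\sum_\ell\Omega_{m,\ell}^2\dot M_\ell\\
\rmi\,\dot P_j\\
\rmi\,(E-\omega_{e,j}^2P_j-\alpha_{e,j}\dot P_j)\\
\rmi\,\dot M_\ell\\
\rmi\,(H-\omega_{m,\ell}^2M_\ell-\alpha_{m,\ell}\dot M_\ell)
\end{pmatrix}.
\end{equation}
We equip $\C^N$ with the inner product, linear in its first argument, whose norm is
\[
|u|^2=|E|^2+|H|^2+\sum_j\Omega_{e,j}^2\big(\omega_{e,j}^2|P_j|^2+|\dot P_j|^2\big)+\sum_\ell\Omega_{m,\ell}^2\big(\omega_{m,\ell}^2|M_\ell|^2+|\dot M_\ell|^2\big).
\]
Data $\bU_0\in\cH_\perp$ correspond exactly to pairs $u_0^1,u_0^2\in L^2(\R^3;\C^N)$, and Plancherel's theorem gives
\begin{equation}\label{plancherel}
\|\bU(t)\|_\cH^2=\frac12\sum_{\nu=1}^2\int_{\R^3}\big|\rme^{-\rmi tA_k}u_0^\nu(\bk)\big|^2\,\rmd\bk .
\end{equation}
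From \eqref{defA} we obtain the energy balance
\begin{equation}\label{balance}
-\im(A_ku,u)=\sum_j\alpha_{e,j}\Omega_{e,j}^2|\dot P_j|^2+\sum_\ell\alpha_{m,\ell}\Omega_{m,\ell}^2|\dot M_\ell|^2\ \ge 0 .
\end{equation}
In particular, $\rme^{-\rmi tA_k}$ is a contraction for $t\ge0$. Note also that exchanging the electric and magnetic quantities preserves the form of $A_k$, our assumptions and the value of $s$.

\section{Modal analysis}\label{sec-modal}

Throughout this section we assume \eqref{WD}, $(\mathrm H_1^\R)$ and $(\mathrm H_2^\R)$. We show that the decay of $\rme^{-\rmi tA_k}$ is governed by the rate
\[
\rho(k):=\min\big(k^2,\,k^{-2s}\big).
\]

\subsection{From the eigenvalues to the exponential}

\begin{Lem}\label{lem-matrix}
Let $A$ be an operator on a complex Hilbert space of dimension $N$ such that $\im(Ay,y)\le0$ for all $y$. Let $\sigma\ge0$, and suppose that every eigenvalue $\omega$ of $A$ satisfies $\im\omega\le-\sigma$. Then
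\[
\|\rme^{-\rmi tA}\|^2\le(2N-1)\,\rme^{-\sigma t/(2N-1)},\qquad\forall\,t\ge0 .
\]
\end{Lem}

\begin{proof}
By Schur's theorem, $A$ is upper triangular in some orthonormal basis $(e_n)$, with its eigenvalues on the diagonal. Write $x(t)=\rme^{-\rmi tA}x(0)=\sum_nx_ne_n$ and introduce the tails
\[
y_n=x_ne_n+\dots+x_Ne_N,\qquad y_{N+1}=0 .
\]
Let $Q(y)=-2\im(Ay,y)$, a non-negative Hermitian form. By triangularity, $A(x-y_n)$ lies in the span of $e_1,\dots,e_{n-1}$ and is thus orthogonal to $y_n$. Hence
\[
\frac{\rmd}{\rmd t}|y_n|^2=2\im(Ax,y_n)=-Q(y_n).
\]
On the other hand, since $(Ae_n,e_n)$ is an eigenvalue and $Q\geq0$,
\[
2\sigma|x_n|^2\le Q(x_ne_n)=Q(y_n-y_{n+1})\le2Q(y_n)+2Q(y_{n+1}).
\]
Summing over $n$, we see that the function
\[
L:=\sum_{n=1}^N\big(|y_n|^2+|y_{n+1}|^2\big)=\sum_{n=1}^N(2n-1)|x_n|^2
\]
satisfies $L'\le-\sigma|x|^2$. As $|x|^2\le L\le(2N-1)|x|^2$, the result follows by integration.
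\end{proof}

\subsection{Distance of the eigenvalues to the real axis}

By \eqref{defA}, the equation $A_ku=\omega u$ is equivalent to the oscillator relations
\begin{equation}\label{osc}
\dot P_j=-\rmi\omega P_j,\quad q_{e,j}(\omega)P_j=-E,\qquad
\dot M_\ell=-\rmi\omega M_\ell,\quad q_{m,\ell}(\omega)M_\ell=-H,
\end{equation}
together with the field equations
\begin{equation}\label{field}
\omega D=kH,\quad\omega B=kE,\qquad\text{where}\quad D:=E+\sum_j\Omega_{e,j}^2P_j,\quad B:=H+\sum_\ell\Omega_{m,\ell}^2M_\ell .
\end{equation}
The relations \eqref{osc} give $D=\varepsilon(\omega)E$ if no $q_{e,j}(\omega)$ vanishes, and $B=\mu(\omega)H$ if no $q_{m,\ell}(\omega)$ vanishes.

\begin{Pro}\label{pro-gap}
For all $k>0$, every eigenvalue $\omega$ of $A_k$ satisfies $-\im\omega\gtrsim\rho(k)$.
\end{Pro}

\begin{proof}
By symmetry we may assume that some electric oscillator is damped. Let $A_ku=\omega u$ with $|u|=1$. We have $\omega\ne0$, since otherwise \eqref{field} gives $E=H=0$ and then \eqref{osc} gives $u=0$. Set $\delta=(-\im\omega)^{1/2}$. We must prove that
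\begin{equation}\label{goal}
1\lesssim\delta\,(k^{-1}+k^s).
\end{equation}
By \eqref{balance}, the damped oscillators satisfy
\begin{equation}\label{damped}
|\omega P_j|\lesssim\delta\ \text{ if }\alpha_{e,j}>0,\qquad|\omega M_\ell|\lesssim\delta\ \text{ if }\alpha_{m,\ell}>0 .
\end{equation}
Using $E=-q_{e,j}(\omega)P_j$ for a damped electric oscillator, we get
\begin{equation}\label{Ebound}
|E|\lesssim\delta\,\big(|\omega|^{-1}+|\omega|\big).
\end{equation}

\noindent\textbf{Step 1: small or large $|\omega|$.}
The functions $\varepsilon$ and $\mu$ are positive at $0$ and tend to $1$ at infinity. We can therefore fix $R>1$ such that, whenever $|\omega|\notin[R^{-1},R]$,
\[
|\varepsilon(\omega)|\asymp1,\qquad|\mu(\omega)|\asymp1,\qquad|q_{e,j}(\omega)|,\ |q_{m,\ell}(\omega)|\asymp1+|\omega|^2 .
\]
For such $\omega$, \eqref{osc} gives $1=|u|\lesssim|E|+|H|$, while \eqref{field} gives $|\omega E|\asymp k|H|$ and $|\omega H|\asymp k|E|$. It follows that $|\omega|\asymp k$ and $|E|\asymp|H|\asymp1$. Then \eqref{Ebound} yields $1\lesssim\delta(k^{-1}+k)$, which implies \eqref{goal}.

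\medskip
\noindent\textbf{Step 2: for $R^{-1}\le|\omega|\le R$, it is enough to estimate $H$.}
In this range, \eqref{Ebound} and \eqref{field} give
\begin{equation}\label{middle}
|E|\lesssim\delta,\qquad|B|\lesssim k\delta,\qquad|D|\asymp k|H| .
\end{equation}
The real roots of the polynomials $q_{e,j}$ and $q_{m,\ell}$ are poles of $\varepsilon$ or $\mu$, so by $(\mathrm H_2^\R)$ they are zeros of neither function. Fix pairwise disjoint closed discs in $\C$ centred at these points, so small that they contain no other root of these polynomials and no zero of $\varepsilon$ or $\mu$. Call an oscillator \emph{resonant} if it is undamped and $\omega$ lies in the disc centred at one of its two roots. By $(\mathrm H_1^\R)$, at most one electric and at most one magnetic oscillator are resonant.

A non-resonant electric oscillator satisfies $|P_j|\lesssim\delta$. This follows from \eqref{damped} if it is damped, and from \eqref{osc} and $|q_{e,j}(\omega)|\gtrsim1$ if it is not. The definition of $D$ then gives $|P_j|\lesssim\delta+|D|$ for the resonant one, if there is one. In the same way, $|M_\ell|\lesssim\delta+|H|+|B|$ for all $\ell$. With \eqref{osc} and \eqref{middle}, we obtain
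\begin{equation}\label{reduction}
1=|u|\lesssim(1+k)\,(\delta+|H|).
\end{equation}

\noindent\textbf{Step 3: estimate of $H$.} We distinguish four cases.
\begin{itemize}
\item[(a)] \emph{Some magnetic oscillator is damped.} Then $|H|\lesssim\delta$, by the argument used for $E$.

\item[(b)] \emph{No electric oscillator is resonant.} Then $|D|\lesssim\delta$ by Step 2, so $|H|\lesssim\delta/k$ by \eqref{middle}.

\item[(c)] \emph{An electric and a magnetic oscillator are both resonant.} They then have the same polynomial $q$. The rational functions $q\varepsilon$ and $q\mu$ have neither zeros nor poles in the disc containing $\omega$, so their moduli are $\asymp1$ there. By \eqref{osc}, we have $q(\omega)D=(q\varepsilon)(\omega)E$ and $q(\omega)B=(q\mu)(\omega)H$, even if $q(\omega)=0$. Since $DE=BH$ by \eqref{field},
\[
(q\varepsilon)(\omega)\,E^2=(q\mu)(\omega)\,H^2,\qquad\text{hence}\qquad|H|\asymp|E|\lesssim\delta .
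\]

\item[(d)] \emph{None of the above.} Then an electric oscillator is resonant, while all magnetic ones are undamped and non-resonant. This implies case 1 of Definition~\ref{def-critical}, so $s=2$. The disc containing $\omega$ contains no root of any $q_{m,\ell}$ and no zero of $\mu$. Hence $|H|=|B/\mu(\omega)|\lesssim k\delta$.
\end{itemize}
In every case $\delta+|H|\lesssim\delta\,(k^{-1}+k^{s-1})$, and \eqref{goal} follows from \eqref{reduction}.
\end{proof}

\subsection{The global estimate and its sharpness}

By \eqref{balance}, Lemma~\ref{lem-matrix} and Proposition~\ref{pro-gap}, there is a constant $c>0$ such that
\begin{equation}\label{global}
\|\rme^{-\rmi tA_k}\|^2\le(2N-1)\,\rme^{-c\,\rho(k)\,t},\qquad\forall\,k>0,\ \forall\,t\ge0 .
\end{equation}
This is all that Theorem~\ref{thm-decay} requires. For Theorem~\ref{thm-optimal} we need the following converse.

\begin{Pro}\label{pro-slow}
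There exist $K>1$ and unit vectors $v_k\in\C^N$, depending continuously on $k\in(0,K^{-1}]\cup[K,\infty)$, such that
\[
|\rme^{-\rmi tA_k}v_k|\ge\tfrac12\qquad\text{whenever}\quad 0\le\rho(k)\,t\le K^{-2}.
\]
\end{Pro}

\begin{proof}
It suffices to find, for small and for large $k$, a \emph{real} number $\omega$ and a vector $v\neq0$, continuous in $k$, such that
\begin{equation}\label{quasi}
|(A_k-\omega)v|\lesssim\rho(k)\,|v| .
\end{equation}
Indeed, the operators $\rme^{-\rmi t(A_k-\omega)}$ are contractions, so integrating the time derivative gives
\[
|\rme^{-\rmi t(A_k-\omega)}v-v|\le t\,|(A_k-\omega)v|\lesssim\rho(k)\,t\,|v| .
\]
We then take $v_k=v/|v|$ and $K$ large enough.

Suppose that $\omega$ is not a root of any $q_{e,j}$ or $q_{m,\ell}$ and that $\omega\mu(\omega)\ne0$, as will be the case below. Define $u$ by $E=1$, $H=k/(\omega\mu(\omega))$ and the relations \eqref{osc}. Then $|u|\ge1$, and all components of $(A_k-\omega)u$ vanish except the first, which equals
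\[
r=kH-\omega D=\frac{k^2-\omega^2\varepsilon(\omega)\mu(\omega)}{\omega\mu(\omega)} .
\]

\noindent\textbf{Case 1: $k\to0$.}
Take $\omega=k\,(\varepsilon(0)\mu(0))^{-1/2}$. Then $\omega^2\varepsilon(\omega)\mu(\omega)=k^2+O(k^3)$, so $r=O(k^2)$ and $v=u$ satisfies \eqref{quasi}.

\medskip
\noindent\textbf{Case 2: $k\to\infty$ and $s=1$.}
Let $\Theta=\sum_j\Omega_{e,j}^2+\sum_\ell\Omega_{m,\ell}^2$. By \eqref{epsmu}, we have $\omega^2\varepsilon(\omega)\mu(\omega)=\omega^2-\Theta+O(\omega^{-1})$ as $\omega\to+\infty$. Take $\omega=(k^2+\Theta)^{1/2}$. Then $r=O(k^{-2})$ and $v=u$ satisfies \eqref{quasi}.

\medskip
\noindent\textbf{Case 3: $k\to\infty$ and $s=2$.}
By symmetry, assume that case 1 of Definition~\ref{def-critical} holds with the index $j$. Write $\omega_*=\omega_{e,j}$ and $\Omega=\Omega_{e,j}$. The function $\mu$ is analytic at $\omega_*$, and $\mu(\omega_*)$ is real. It is non-zero by $(\mathrm H_2^\R)$. Define $\omega>0$ by
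\[
q_{e,j}(\omega)=\omega^2-\omega_*^2=-\,\Omega^2\,\omega_*^2\,\mu(\omega_*)\,k^{-2}.
\]
The other terms of $\varepsilon$ are bounded near $\omega_*$ by $(\mathrm H_1^\R)$. Therefore
\[
\varepsilon(\omega)=\frac{k^2}{\omega_*^2\,\mu(\omega_*)}+O(1),\qquad\omega^2\mu(\omega)=\omega_*^2\,\mu(\omega_*)+O(k^{-2}).
\]
Thus $r=O(1)$, whereas $|u|\gtrsim|P_j|\asymp k^2$.

We gain another factor $k^{-2}$ by moving the error to the equation of the $j$-th oscillator. Let $w$ be the vector with $P_j=1$, $\dot P_j=-\rmi\omega$ and all other components zero. By \eqref{defA}, $(A_k-\omega)w$ has only two non-zero components: $-\omega\Omega^2$ in the row of $E$, and $\rmi\,q_{e,j}(\omega)$ in the row of $\dot P_j$. Hence $v=u+r\,w/(\omega\Omega^2)$ satisfies
\[
|(A_k-\omega)v|\lesssim|r\,q_{e,j}(\omega)|\lesssim k^{-2}\qquad\text{and}\qquad|v|\gtrsim k^2
\]
for large $k$. This is \eqref{quasi} with $\rho(k)=k^{-4}$.
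\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}

In this section, implicit constants may also depend on $m$, $p$ and the parameters $\kappa$, $\theta$ introduced below.

\subsection{Proof of Theorem \ref{thm-decay} (decay rates)}

By \eqref{plancherel} and \eqref{global},
\begin{equation}\label{integral}
\|\bU(t)\|_\cH^2\lesssim\int_{\R^3}\rme^{-c\rho(k)t}\,|\widehat\bU_0(\bk)|^2\,\rmd\bk .
\end{equation}
Since $\rho(k)>0$ for $k>0$, dominated convergence gives \eqref{limit}.

Now fix $\kappa>0$. There is $c'>0$ such that $c\rho(k)\ge c'k^2$ for $k\le\kappa$ and $c\rho(k)\ge c'k^{-2s}$ for $k\ge\kappa$. In the first region, the change of variable $\bk\mapsto\bk/\sqrt t$ gives
\begin{equation}\label{LF}
\int_{k\le\kappa}\rme^{-c\rho(k)t}\,|\widehat\bU_0|^2\,\rmd\bk
\lesssim\|\bU_0\|_{\cL_p}^2\int_{\R^3}k^{2p}\,\rme^{-c'k^2t}\,\rmd\bk
\lesssim\frac{\|\bU_0\|_{\cL_p}^2}{t^{p+3/2}} .
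\end{equation}
In the second region, the inequality $\rme^{-y}\lesssim y^{-m/s}$ for $y>0$ gives
\begin{equation}\label{HF}
\int_{k\ge\kappa}\rme^{-c\rho(k)t}\,|\widehat\bU_0|^2\,\rmd\bk
\lesssim t^{-m/s}\int_{\R^3}k^{2m}\,|\widehat\bU_0|^2\,\rmd\bk
\lesssim\frac{\|\bU_0\|_{H^m}^2}{t^{m/s}} .
\end{equation}
Both bounds hold for all $t>0$. Taking $\kappa=1$ proves \eqref{decay}. \qed

\subsection{Proof of Theorem \ref{thm-optimal} (optimality)}

For $\bU_0\in\cH^m_{\perp,\mathrm{HF}}$ and $\kappa$ small, only the region $k\ge\kappa$ contributes to \eqref{integral}, so \eqref{HF} gives $\gamma_m^{\mathrm{HF}}\ge m/s$. Likewise, \eqref{LF} with $\kappa$ large gives $\gamma_p^{\mathrm{LF}}\ge p+3/2$.

For the reverse inequalities, take $K$ and $v_k$ from Proposition~\ref{pro-slow}, and consider data with $u_0^1(\bk)=\phi(k)\,v_k$ and $u_0^2=0$.

\medskip
\noindent\textbf{High frequencies.}
Let $\theta>0$. Set $\phi(k)=k^{-m-\theta-3/2}$ for $k\ge K$ and $\phi(k)=0$ otherwise, so that $\bU_0\in\cH^m_{\perp,\mathrm{HF}}$. If $t\ge1$ and $k\ge Kt^{1/(2s)}$, then $\rho(k)t\le K^{-2}$. By \eqref{plancherel} and Proposition~\ref{pro-slow},
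\[
\|\bU(t)\|_\cH^2\gtrsim\int_{Kt^{1/(2s)}}^\infty k^{-2m-2\theta-1}\,\rmd k\gtrsim t^{-(m+\theta)/s},\qquad\forall\,t\ge1 .
\]
As $\theta>0$ is arbitrary, $\gamma_m^{\mathrm{HF}}\le m/s$.

\medskip
\noindent\textbf{Low frequencies.}
Set $\phi(k)=k^p$ for $k\le K^{-1}$ and $\phi(k)=0$ otherwise, so that $\bU_0\in\cH^p_{\perp,\mathrm{LF}}$. If $t\ge1$ and $k\le K^{-1}t^{-1/2}$, then again $\rho(k)t\le K^{-2}$. Therefore
\[
\|\bU(t)\|_\cH^2\gtrsim\int_0^{K^{-1}t^{-1/2}}k^{2p+2}\,\rmd k\gtrsim t^{-p-3/2},\qquad\forall\,t\ge1,
\]
and $\gamma_p^{\mathrm{LF}}\le p+3/2$. \qed

\subsection{Scope of the assumptions}

The proofs allow $N_m=0$ or $N_e=0$, so they also cover a constant permeability or a constant permittivity.

Moreover, our three assumptions are necessary for \eqref{limit} to hold for all $\bU_0\in\cH_\perp$. If \eqref{WD} fails, the energy is conserved by \eqref{balance}. If one of the other two fails, then \eqref{osc}--\eqref{field} have a non-zero solution with real $\omega$ for every $k$. Up to symmetry it is one of the following, where the dotted components are given by \eqref{osc} and the other unlisted components are zero.
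\begin{itemize}
\item If $\omega$ is a real root of $q_{e,j}$ and of $q_{e,j'}$ with $j\ne j'$, take $P_j=\Omega_{e,j'}^2$ and $P_{j'}=-\Omega_{e,j}^2$.
\item If $\omega$ is a real root of $q_{e,j}$ and $\mu(\omega)=0$, take $H=1$, $P_j=k/(\omega\,\Omega_{e,j}^2)$ and $M_\ell=-1/q_{m,\ell}(\omega)$ for all $\ell$.
\end{itemize}
Let $u_0^1(\bk)$ be this eigenvector for $k\le1$ and zero for $k>1$, and let $u_0^2=0$. By \eqref{plancherel}, the corresponding solution has constant non-zero energy.

\end{document}
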